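\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1 }}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\SSS}{\mathbb S}
\newcommand{\hnr}{\mathbb H^n_{\mathbb R}}
\newcommand{\N}{\mathscr N}
\newcommand{\PP}{\mathscr P}
\newcommand{\Ga}{\Gamma}
\newcommand{\ee}{\mathbf e}
\newcommand{\HB}{H\!B}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\bigO}{\operatorname{O}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{Prescribing the lengths of common perpendicular arcs in negative curvature}
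\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which sequences occur as the lengths of the common perpendiculars from a convex body to the cusps of a finite volume manifold of constant negative curvature. They are exactly those whose counting function is $c\,e^{\delta t}$ up to an exponentially small relative error. The boundary of the body may be required to be $C^k$ when the dimension is at least a constant times $k$, and this order of growth is optimal. As applications, every power-saving error term occurs in the counting of common perpendiculars, including a bounded one, and their Poincar\'e series can be $\zeta(s)-1$ or have a natural boundary.
\end{abstract}

\section{Introduction}

Let $M$ be a complete connected negatively curved Riemannian manifold, and let $D^-$ and $D^+$ be disjoint closed locally convex subsets of $M$. List the lengths of the common perpendiculars from $D^-$ to $D^+$ in nondecreasing order, with repetitions, as $\ell_1\le\ell_2\le\cdots$. This sequence is the {\it ortholength spectrum} of $(M,D^-,D^+)$, see \cite{Bas,PP2}, and we write $\N_{D^-,\,D^+}(t)=\card\{j:\ell_j\le t\}$. Extending the work of Margulis \cite{Mar} on pairs of points, Parkkonen and Paulin \cite[Theo.~1 and 3]{PP1} proved under finiteness, regularity and exponential mixing assumptions that there exist $c,\delta>0$ and $\kappa\in\;]0,\delta]$ such that, as $t\to+\infty$,
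\begin{equation}\label{eq:law}
\card\{j:\ell_j\le t\}=c\,e^{\delta t}+\bigO(e^{(\delta-\kappa)t})\,.
\end{equation}

In this paper, we prove the converse: an ortholength spectrum obeys no general law beyond Equation \eqref{eq:law}, even in constant curvature. We say that $(M,D^-,D^+)$ is a {\it cusped triple} if
\begin{itemize}
\item $M$ is noncompact, with finite volume and constant negative curvature,
\item $D^+$ is a union of pairwise disjoint closed horoball neighbourhoods, one for each cusp of $M$,
\item $D^-$ is disjoint from $D^+$, and is the injective image of a compact convex subset with nonempty interior of the universal cover of $M$.
\end{itemize}

\begin{theo}\label{theo:main}
A nondecreasing sequence $(\ell_j)_{j\ge1}$ of positive real numbers is the ortholength spectrum of a cusped triple if and only if it satisfies Equation \eqref{eq:law} for some $c,\delta>0$ and $\kappa\in\;]0,\delta]$. In this case, for all integers $k\ge2$ and $n\ge10^5\,k\,\delta/\kappa$, the triple may be chosen so that $M$ has dimension $n$ and $\partial D^-$ is a $C^k$ hypersurface with positive principal curvatures.
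\end{theo}

All the lengths and multiplicities are prescribed exactly, with no exceptional term. We have not tried to optimise the constant $10^5$. The next result shows that the dimension does have to grow linearly with $k$, and that $C^k$ cannot be replaced by $C^\infty$.

\begin{theo}\label{theo:sharp}
There exists a sequence $(\ell_j)_{j\ge1}$ as above, with $\card\{j:\ell_j\le t\}=e^t+\bigO(1)$, which is not the ortholength spectrum of any cusped triple of dimension $n\ge3$ with $\partial D^-$ of class $C^{n+1}$.
\end{theo}

Earlier work on the inverse problem for ortholength spectra points towards rigidity. For a compact hyperbolic manifold with geodesic boundary, the spectrum of the boundary determines the volumes of the boundary and of the manifold \cite{Bas,BriK}. On a given surface, it determines the metric up to finitely many choices \cite{MasM}, and completely for generic metrics \cite{LeQ}. Dang and Rivi\`ere \cite{DanR} recover the genus of a closed negatively curved surface from the lengths of the arcs between two points, through the meromorphic continuation of the {\it Poincar\'e series}
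$$
P_{D^-,\,D^+}(s)=\sum_{j\ge1}e^{-s\,\ell_j}\,.
$$
In flat tori, Dang, L\'eautaud and Rivi\`ere \cite{DanLR} recover in a similar way the intrinsic volumes of a smooth strictly convex body. There are also lower bounds on error terms: in the hyperbolic circle problem for a cocompact group, the error is, for arbitrarily large radii, at least of the order of the square root of the main term \cite{PhiR}. Theorem \ref{theo:main} shows how different the situation is for convex sets of large but finite regularity.

\begin{coro}\label{coro:intro}
Let $k\ge2$. Each of the following properties is satisfied, in every large enough dimension, by a cusped triple with $\partial D^-$ of class $C^k$.

\smallskip\noindent(1) We have $\N_{D^-,\,D^+}(t)=\lfloor F(t)\rfloor$ for all $t\ge0$, where $F$ is any given continuous nondecreasing function with $F(0)=0$ and $F(t)=c\,e^{\delta t}+\bigO(e^{(\delta-\kappa)t})$ for some $c,\delta,\kappa>0$.

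\smallskip\noindent(2) We have $\N_{D^-,\,D^+}(t)=e^t+\bigO(1)$ and $P_{D^-,\,D^+}(s)=\zeta(s)-1$, where $\zeta$ is Riemann's zeta function.

\smallskip\noindent(3) The series $P_{D^-,\,D^+}$ has abscissa of convergence $1$, and has any given line $\operatorname{Re}s=\sigma$ with $\sigma\in\;]0,1[$ as the natural boundary of its meromorphic continuation.
\end{coro}

Moreover, every spectrum covered by \cite[Theo.~3]{PP1}, in variable curvature for instance, is also the spectrum of cusped triples of all large dimensions. In particular, the ortholength spectrum does not determine the dimension. On the other hand, Theorem \ref{theo:main} says nothing about small dimensions, about closed manifolds, or about totally geodesic $D^\pm$.

Theorem \ref{theo:main} is deduced in Section \ref{sec:perp} from a statement on the heights of the rational points of spheres, Theorem \ref{theo:heights}. The difficulty is that moving $\partial D^-$ in order to correct one length changes infinitely many longer ones, and these can be corrected later by $C^k$-small moves only if they remain equidistributed at a very fine scale. For round balls in our arithmetic manifolds, this may fail from the start, because of exponentially large multiplicities. We alternate corrections of tiny support with small random displacements of the whole body, and we prove that the later corrections, although they depend on a displacement, cannot undo the equidistribution that it creates.

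Several ingredients come from elsewhere. Schenck \cite{Sch} perturbs closed geodesics scale by scale in finite regularity, in order to separate their lengths, and Colin de Verdi\`ere \cite{Col} prescribes finite parts of Laplace spectra. Averaging lattice point counts over translations goes back to Kendall \cite{Ken}, the description of hypersurfaces by envelopes of horospheres is Epstein's \cite{Eps}, and our iteration at doubly exponential scales is in the spirit of Nash's.

\section{Horoballs, convexity and rational points}

Let $n\ge2$ and $d=n-1$. We denote by $d\xi$ the rotation-invariant probability measure on the unit sphere $\SSS^d$ of $\RR^{d+1}$, and by $\Delta_x$ the unit Dirac mass at $x$. We write $\ee(t)=e^{2\pi it}$, and $f\ll g$ means $f=\bigO(g)$.

\subsection{Convex bodies with a given support function}

Endow $\RR\times\RR^{d+1}$ with the form $\langle x,y\rangle=x_0y_0-x'\cdot y'$, where $x=(x_0,x')$, and let $\hnr=\{y:\langle y,y\rangle=1,\ y_0>0\}$, with origin $o=(1,0)$. An isotropic vector $w$ with $w_0>0$ defines the horoball
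$$
\HB(w)=\{y\in\hnr:\langle y,w\rangle\le1\}\,,
$$
and the signed distance from $y$ to $\HB(w)$ is $\log\langle y,w\rangle$. The horoballs $\HB(w)$ and $\HB(w')$ are disjoint when $\langle w,w'\rangle>2$.

The {\it support function} of a nonempty compact convex subset $D$ of $\hnr$ is the Lipschitz function on $\SSS^d$ given by
$$
u_D(\xi)=\min_{y\in D}\;\log\langle y,(1,\xi)\rangle\,.
$$
The sets $D$ and $\HB(e^s(1,\xi))$ are disjoint if and only if $s+u_D(\xi)>0$. They then have a unique common perpendicular, of length
\begin{equation}\label{eq:length}
s+u_D(\xi)\,.
\end{equation}
The following lemma is a version of Epstein's construction.

\begin{lemm}\label{lem:body}
Let $k\ge2$ and $u\in C^{k+1}(\SSS^d)$. For every large enough $L$, there exists a compact convex subset $D$ of $\hnr$, bounded by a $C^k$ hypersurface with positive principal curvatures, such that $u_D=u-L$.
\end{lemm}

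\dem Let $w(\xi)=e^{-u(\xi)}(1,\xi)$. The image of the differential of $w$ at $\xi$ is a negative definite $d$-plane. Its orthogonal is a plane of signature $(1,1)$ containing $w(\xi)$, hence it contains a unique isotropic vector $w^*(\xi)$ with $\langle w(\xi),w^*(\xi)\rangle=1$. The map $w^*$ is $C^k$. Differentiating the scalar products, we see that $dw$ and $dw^*$ are both orthogonal to $w$ and to $w^*$. Let
$$
y=\tfrac12\,e^Lw+e^{-L}w^*\quad\text{and}\quad y^\perp=\tfrac12\,e^Lw-e^{-L}w^*\,.
$$
Then $y$ is a $C^k$ map from $\SSS^d$ to $\hnr$, and $y^\perp$ is orthogonal to $y$ and to $dy$.

In the Klein model, $y(\xi)$ is the projective class of $(1,\xi)+2\,e^{u(\xi)-2L}w^*(\xi)$. As $L\to+\infty$, this map converges in the $C^2$ topology to the inclusion of the unit sphere. For $L$ large, it is therefore an embedding, whose image has positive Euclidean principal curvatures and bounds a compact convex set $D$ containing $o$ in its interior. Hyperbolic geodesics are straight in this model, so that the same properties hold for the hyperbolic metric.

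For $L$ large, we have $\langle o,y^\perp(\xi)\rangle>0$. Since $D$ lies on one side of its tangent hyperplane at $y(\xi)$, every $z\in D$ satisfies $\langle z,y^\perp(\xi)\rangle\ge0$. Hence
$$
\langle z,e^Lw(\xi)\rangle=\langle z,y(\xi)\rangle+\langle z,y^\perp(\xi)\rangle\ge1\,,
$$
with equality for $z=y(\xi)$. This says that $u_D(\xi)=u(\xi)-L$. \cqfd

\subsection{Smooth counting of the rational points of spheres}

Let $\PP=\SSS^d\cap\QQ^{d+1}$. The {\it height} $H(p)$ of $p\in\PP$ is the least common denominator of its coordinates. The vectors $\wh p=H(p)(1,p)$ are exactly the primitive integral isotropic vectors with positive first coordinate. If $p\ne q$, then $\langle\wh p,\wh q\rangle$ is a positive integer, so that
\begin{equation}\label{eq:sep}
\tfrac12\,H(p)H(q)\,|p-q|^2=\langle\wh p,\wh q\rangle\ge1\,.
\end{equation}
By packing, for all $\xi\in\SSS^d$ and $r,Y>0$, we hence have
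\begin{equation}\label{eq:pack}
\card\{p\in\PP:H(p)\le Y,\ |p-\xi|\le r\}\ll(1+rY)^d\,.
\end{equation}

Much better error terms than the next one are known for a fixed weight \cite{Hea}. We need the dependence on the weight, and we give a short proof by the classical circle method.

\begin{lemm}\label{lem:smooth}
Let $d\ge100$. There exists $c_d>0$ with the following property. Let $R,X\ge1$, and let $W$ be a smooth complex function on $[0,+\infty[\,\times\,\SSS^d$, supported in $[0,C]\times\SSS^d$, with $\|W\|_{C^j}\le C_jR^j$ for every $j\ge0$. Then
$$
\sum_{p\in\PP}W\Big(\frac{H(p)}X,p\Big)=c_d\,X^d\iint W(s,\xi)\,d(s^d)\,d\xi+\bigO\big((R\,X^{5/6})^{d+2}\big)\,,
$$
where $\bigO(\cdot)$ depends only on $d$, $C$ and $(C_j)_{j\ge0}$.
\end{lemm}

\dem Let $N=d+2$ and $Q(x)=\langle x,x\rangle$. Let $X>0$, and let $w$ be a smooth function on $\RR^N$, supported in $\{X/10\le|x|\le10X\}$, whose derivatives of order $j$ are $\bigO((R/X)^j)$ for every $j\ge0$. Let
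$$
I(z)=\int w(x)\,\ee(zQ(x))\,dx\quad\text{and}\quad J(w)=\int_\RR I(z)\,dz\,.
$$
By Fourier inversion, $J(w)$ is the integral of $w$ for the Leray measure of the cone $Q=0$. In the coordinates $x=\pm s(1,\xi)$, this measure is a positive multiple of $d(s^d)\,d\xi$, and in particular $J(w)\ll X^d$. We claim that there exists $\mathfrak S>0$, depending only on $d$, such that
\begin{equation}\label{eq:cone}
\sum_{x\in\ZZ^N,\;Q(x)=0}w(x)=\mathfrak S\,J(w)+\bigO(R^NX^{5N/6})\,.
\end{equation}
This is clear if $X$ is bounded, since the sum is empty for $X<1/10$ and $d\ge5N/6$. It is also clear if $R\ge X^{1/6}\ge1$. We hence assume that $X$ is large and that $R\le X^{1/6}$.

The left hand side of Equation \eqref{eq:cone} is the integral over $\RR/\ZZ$ of
$$
S(\alpha)=\sum_{x\in\ZZ^N}w(x)\,\ee(\alpha Q(x))\,.
$$
Integrations by parts give $\|\wh w\|_{L^1}\ll R^N$ for the Fourier transform $\wh w$ of $w$. Let $P=X^{2/5}$. The major arcs are the pairwise disjoint intervals $|\alpha-a/q|\le P/X^2$, with $a,q$ coprime and $1\le q\le P$.

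For any other $\alpha$, Dirichlet's theorem provides coprime $a,q$ with $P<q\le X^2/P$ and $|\alpha-a/q|\le q^{-2}$. Weyl's inequality \cite[Lem.~2.4]{Vau} gives, for every $\epsilon>0$ and uniformly in $\theta\in\RR$,
$$
\sum_{x\in\ZZ,\;|x|\le10X}\ee(\pm\alpha x^2+\theta x)\ll X^{1+\epsilon}\Big(\frac1q+\frac1X+\frac q{X^2}\Big)^{1/2}\ll X^{4/5+\epsilon}\,.
$$
Writing $w$ as a Fourier integral, we obtain $S(\alpha)\ll R^NX^{5N/6}$.

On a major arc, let $\alpha=a/q+z$. The derivatives of order $j$ of $w\,\ee(zQ)$ are $\bigO(X^{-3j/5})$, while $q\le X^{2/5}$. When Poisson's formula is applied to each residue class modulo $q$, the nonzero frequencies are therefore negligible, and
$$
S(\alpha)=G(a,q)\,I(z)+\bigO(1)\,,\quad\text{where}\quad G(a,q)=q^{-N}\sum_{x\in(\ZZ/q\ZZ)^N}\ee\big(aQ(x)/q\big)\,.
$$
These Gauss sums satisfy $|G(a,q)|\le(2/q)^{N/2}$ and $G(1,2)=0$. Their sum $\mathfrak S$ over all $a/q\in\QQ/\ZZ$ is thus real, with $|\mathfrak S-1|\le\sum_{q\ge3}q\,(2/q)^{N/2}<1$. The Fourier transform of $\ee(zQ)$ has constant modulus $|2z|^{-N/2}$, hence
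$$
I(z)\ll\min\{X^N,\;R^N|z|^{-N/2}\}\,.
$$
Completing first the sum over $q$ and then the integral over $z$ costs
$$
\bigO\big(P^{2-N/2}\,P\,X^{N-2}+R^N(X^2/P)^{N/2-1}\big)=\bigO(R^NX^{4N/5})\,.
$$
This proves Equation \eqref{eq:cone}. We apply it to $x\mapsto w(mx)$, with $X/m$ instead of $X$, for every integer $m\ge1$. By M\"obius inversion, it remains true for the sum over the primitive vectors, with $\mathfrak S/\zeta(d)$ instead of $\mathfrak S$.

If $W$ is supported in $[\frac12,2]\times\SSS^d$, the lemma follows, for every $X>0$, by taking $w(x)=W(x_0/X,\,x'/|x'|)\,\chi(|x'|/x_0)$, where $\chi$ is smooth, supported in $[\frac12,2]$, and $\chi(1)=1$. The general case follows by a dyadic partition of unity in the variable $s$, the errors forming a geometric series. \cqfd

\subsection{Two Fourier estimates}

We fix a probability measure on $\RR^{d+1}$ with a smooth density supported in the unit ball. All the random vectors in this paper have this distribution.

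\begin{lemm}\label{lem:random}
Let $v$ be a random vector, let $(z_p)_{p\in\PP}$ be complex constants with $|z_p|\le1$, and let $\Lambda,\Lambda_0,Y$ be real numbers with $1\le\Lambda_0\le\min\{|\Lambda|,Y\}$. Then
$$
\EE\,\Big|\sum_{H(p)\le Y}z_p\,\ee(\Lambda\,v\cdot p)\Big|\ll Y^d\,\Lambda_0^{-d/2}\,.
$$
\end{lemm}

\dem The characteristic function of $v$ decays rapidly. By Equation \eqref{eq:pack}, the second moment of the sum is hence at most a constant times
$$
\sum_{H(p),\,H(q)\le Y}(1+\Lambda_0|p-q|)^{-d-1}\ll Y^d\sum_{j\ge0}2^{-j(d+1)}\Big(\frac{2^jY}{\Lambda_0}\Big)^d\ll Y^{2d}\Lambda_0^{-d}\,.
$$
We conclude by the Cauchy-Schwarz inequality. \cqfd

Let $I$ be a compact interval and $\tau_0\ge1$. By the Beurling-Selberg construction \cite{Vaa}, the characteristic function of $I$ lies between two continuous integrable functions, each at $L^1$ distance $1/\tau_0$ from it, whose Fourier transforms are supported in $[-\tau_0,\tau_0]$. Let $\mu,\nu$ be finite positive measures on $\RR$, where $\nu$ has a density bounded by $b$. With $\wh\mu(\tau)=\int\ee(\tau t)\,d\mu(t)$, it follows that
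\begin{equation}\label{eq:selberg}
|\mu(I)-\nu(I)|\le\frac b{\tau_0}+(|I|+1)\int_{-\tau_0}^{\tau_0}|\wh\mu(\tau)-\wh\nu(\tau)|\,d\tau\,.
\end{equation}

\section{Prescribing the heights of rational points}

In this section, we show that multiplying the height by a $C^k$ function on the sphere is enough to turn its values into any sequence with the right growth.

\begin{theo}\label{theo:heights}
Let $k\ge1$ and $d\ge16000\,k$ be integers. Let $\rho_0$ be a smooth positive function on $\SSS^d$, and let $c=c_d\int\rho_0\,d\xi$. Let $(x_j)_{j\ge1}$ be a nondecreasing sequence of positive real numbers such that, as $T\to+\infty$,
$$
\card\{j:x_j\le T\}=c\,T+\bigO(T^{1-12k/d})\,.
$$
Then for every $\epsilon_0>0$, there exist a positive function $\rho\in C^k(\SSS^d)$ with $\int|\rho-\rho_0|\,d\xi\le\epsilon_0$ and a bijection $j\mapsto p_j$ from the positive integers to $\PP$ such that, for every $j\ge1$,
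$$
\frac{H(p_j)^d}{\rho(p_j)}=x_j\,.
$$
\end{theo}

\dem Let $K=4k$, so that $d\ge4000K$. The assumption on $(x_j)$ gives
\begin{equation}\label{eq:target}
x_j=\frac jc\,\big(1+\bigO(j^{-3K/d})\big)\,.
\end{equation}
For a positive continuous function $\rho$ on $\SSS^d$, let $\theta_\rho(p)=H(p)^d/\rho(p)$. We denote by $\lambda_1(\rho)\le\lambda_2(\rho)\le\cdots$ the values of $\theta_\rho$ on $\PP$, with repetitions, and we set
$$
\N_\rho(T)=\card\{p\in\PP:\theta_\rho(p)\le T\}\quad\text{and}\quad\Err(\rho)=\sup_{j\ge1}\Big|\log\frac{\lambda_j(\rho)}{x_j}\Big|\,.
$$
By Lemma \ref{lem:smooth}, the ratio $\lambda_j(\rho)/j$ stays between two positive constants, so that $\Err(\rho)$ is finite. Since sorting preserves termwise inequalities, we have
\begin{equation}\label{eq:lip}
|\Err(\rho)-\Err(\rho')|\le\|\log(\rho/\rho')\|_\infty\,.
\end{equation}

We are looking for $\rho$ with $\Err(\rho)=0$. In Step 1, we define a random sequence $(\rho_m)$ that always converges in the $C^k$ topology, because a correction is cancelled whenever it would be too large. In Steps 2 and 3, we find an outcome for which the counting functions have a uniform error term along this sequence. In Step 4, we show that for this outcome no correction is ever cancelled, and that $\Err(\rho_m)$ tends to $0$.

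\step{Step 1: Construction of the approximations.}
Let $\epsilon_1=\frac12\min\{1,\epsilon_0,\min\rho_0\}$ and
$$
A=4\,e^{\Err(\rho_0)}\max\{\|\rho_0\|_\infty,\|1/\rho_0\|_\infty\}\,,\quad B=8A\,,\quad A'=\max\{4B^2,A/\epsilon_1\}\,.
$$
Fix a smooth function $f:[0,+\infty[\;\to[-\frac1{2A^2},1]$, equal to $1$ near $0$, supported in $[0,1[\,$, with $\int f(r)\,r^{d-1}dr=0$. One obtains such a function by concentrating its positive part near $0$.

The last parameter is a large number $h$, which we shall increase finitely many times. {\it No implicit constant in this proof depends on $h$, on the stage $m$, or on the random vectors.} Let
$$
h_m=h^{2^{m-1}}\ \text{ for }m\ge1\,,\qquad\epsilon_m=h_m^{-K}\ \text{ for }m\ge2\,.
$$
For every $p\in\PP$ with $H(p)\le h_m$, let
$$
\phi_{m,p}(\xi)=f(h_m^3\,r)\,(1-r^2/4)^{1-d/2}\,,\quad\text{where }r=|\xi-p|\,,
$$
extended by $0$ for $r\ge h_m^{-3}$. The distribution of $r$ under $d\xi$ is proportional to $r^{d-1}(1-r^2/4)^{d/2-1}dr$. The smooth function $\phi_{m,p}$ hence satisfies
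$$
\int\phi_{m,p}\,d\xi=0\,,\quad\phi_{m,p}(p)=1\,,\quad|\phi_{m,p}|\le2\,,\quad\|\phi_{m,p}\|_{C^j}\ll_jh_m^{3j}\,.
$$
For a given $m$, these functions have pairwise disjoint supports, by Equation \eqref{eq:sep}.

Let $(v_m)_{m\ge1}$ be independent random vectors. Once $\rho_{m-1}$ is defined, let
$$
\rho'_m(\xi)=\rho_{m-1}(\xi)+\epsilon_m\,v_m\cdot\xi\,.
$$
Order $\PP$ by nondecreasing values of $\theta_{\rho'_m}$, breaking ties with a fixed enumeration of $\PP$, and let $j_m(p)$ be the rank of $p$. If $H(p)\le h_m$, let
\begin{equation}\label{eq:amp}
a_{m,p}=\frac{H(p)^d}{x_{j_m(p)}}-\rho'_m(p)=\rho'_m(p)\Big(\frac{\lambda_{j_m(p)}(\rho'_m)}{x_{j_m(p)}}-1\Big)
\end{equation}
provided that this number has absolute value at most $A'\epsilon_m$. Otherwise, we set $a_{m,p}=0$ and say that the correction at $p$ is {\it cancelled}. Finally, let
$$
b_m=\sum_{H(p)\le h_m}a_{m,p}\,\phi_{m,p}\quad\text{and}\quad\rho_m=\rho'_m+b_m\,.
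$$
Note that $b_m$ depends measurably on $v_1,\dots,v_m$, and on no other $v_l$.

Let us check that these functions stay positive. We have $\frac12\rho_0\le\rho'_1\le\frac32\rho_0$, hence $\Err(\rho'_1)\le\Err(\rho_0)+\log2$. Both $\rho'_1(p)$ and $H(p)^d/x_{j_1(p)}$ thus belong to $[1/A,A]$, and no correction is cancelled at the first stage. On the support of $\phi_{1,p}$, we have
$$
\rho_1(\xi)=\rho'_1(p)+f(h^3r)\,a_{1,p}+\bigO(h^{-3})\,.
$$
By the bounds on $f$, the main term belongs to $[\frac1{2A},2A]$. For $h$ large, $\rho'_1$ and $\rho_1$ therefore take their values in $[2/B,B/2]$. The uniform norms of all the later increments add up to $\bigO(h^{-2K})$. By induction, all the functions
\begin{equation}\label{eq:partial}
\xi\mapsto\rho_0(\xi)+\sum_{l\le m}\epsilon_l\,v_l\cdot\xi+\sum_{l\le m'}b_l(\xi)\qquad(0\le m'\le m)
\end{equation}
are well defined, with values in $[1/B,B]$. They all have the same integral as $\rho_0$.

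For $m\ge2$, the disjointness of the supports gives
$$
\|\rho_m-\rho_{m-1}\|_{C^k}\ll\epsilon_mh_m^{3k}=h_m^{-k}\,.
$$
Thus $\rho_m$ converges in $C^k(\SSS^d)$ to a function $\rho\ge1/B$. The support of $b_1$ has measure $\bigO(h^{-2d})$, so that, for $h$ large,
$$
\int|\rho-\rho_0|\,d\xi\le\epsilon_1+\bigO(h^{-2K})\le\epsilon_0\,.
$$

\step{Step 2: Reduction to the high frequencies.}
Let $\eta=1/500$ and $\beta=1/20$. In this step and the next one, we fix $m\ge1$ and $X\ge h_m^{3/4}$, and we estimate $\N_{\rho'_m}(X^d)$. We first remove from $\rho'_m$ its narrow bumps, by setting
$$
\wt\rho(\xi)=\rho_0(\xi)+\sum_{l\le m}\epsilon_l\,v_l\cdot\xi+\sum_{l<m,\;h_l\le X^\eta}b_l(\xi)\,.
$$
This function is of the form \eqref{eq:partial}, and $\|\wt\rho\|_{C^j}\ll_jX^{3\eta j}$ for every $j\ge0$. Only points of height at most $B^{1/d}X$ are counted, and $h_l\le X^{2/3}$ if $l<m$. Equation \eqref{eq:pack} hence gives
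\begin{align}
\big|\N_{\rho'_m}(X^d)-\N_{\wt\rho}(X^d)\big|&\ll\sum_{l<m,\;h_l>X^\eta}h_l^d\,(1+Xh_l^{-3})^d\nonumber\\
&\ll X^{2d/3}+X^{d-2\eta d}\ll X^{d-3K}\,.\label{eq:drop}
\end{align}

Fix smooth functions $\chi_0,\chi:[0,+\infty[\;\to[0,1]$, compactly supported in $[0,1/B[$ and in $]0,2B[$ respectively, with $\chi_0+\chi=1$ on $[0,B]$. Let $I=[0,B]$. For all $y\ge0$ and $\xi\in\SSS^d$, we have
\begin{equation}\label{eq:split}
\mathbf 1_{[0,\,\wt\rho(\xi)]}(y)=\chi_0(y)+\chi(y)\,\mathbf 1_I(\wt\rho(\xi)-y)\,.
\end{equation}
With $y_p=(H(p)/X)^d$, let
$$
\mu=X^{-d}\sum_{p\in\PP}\chi(y_p)\,\Delta_{\wt\rho(p)-y_p}\,,
$$
and let $\nu$ be the measure on $\RR$ with density $t\mapsto c_d\int\chi(\wt\rho(\xi)-t)\,d\xi$. We sum Equation \eqref{eq:split} over the pairs $(y_p,p)$, we integrate it for $c_d\,dy\,d\xi$, and we compare the two terms involving $\chi_0$ by Lemma \ref{lem:smooth} with $R=1$. Since $c_d\int\wt\rho\,d\xi=c$, this gives
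$$
X^{-d}\N_{\wt\rho}(X^d)-c=\mu(I)-\nu(I)+\bigO(X^{-3K})\,.
$$

The support of the density of $\nu$, and each of its derivatives, is uniformly bounded. Hence $\int_{|\tau|\ge X^\beta}|\wh\nu(\tau)|\,d\tau\ll X^{-3K}$. If $|\tau|\le X^\beta$, then Lemma \ref{lem:smooth} applies to
$$
W(s,\xi)=\chi(s^d)\,\ee\big(\tau(\wt\rho(\xi)-s^d)\big)
$$
with $R=X^{\beta+3\eta}$. As $(\beta+3\eta+\frac56)(d+2)\le\frac9{10}d$, we obtain $|\wh\mu(\tau)-\wh\nu(\tau)|\ll X^{-d/10}$. Equation \eqref{eq:selberg} with $\tau_0=X^{3K}$ and Equation \eqref{eq:drop} now give
\begin{equation}\label{eq:reduc}
\big|X^{-d}\N_{\rho'_m}(X^d)-c\big|\ll X^{-3K}+Z(m,X)\,,
\end{equation}
where
$$
Z(m,X)=\int_{X^\beta\le|\tau|\le X^{3K}}|\wh\mu(\tau)|\,d\tau\,.
$$

\step{Step 3: Estimate of the high frequencies.}
Fix $\tau$ with $X^\beta\le|\tau|\le X^{3K}$. Let $m_0$ be the largest element of $\{1,\dots,m\}$ such that $\epsilon_{m_0}\ge|\tau|^{-1/2}$. It exists if $h$ is large, since $\epsilon_1$ does not depend on $h$. If $m_0+2\le l\le m$, then
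\begin{equation}\label{eq:late}
|\tau|\,\epsilon_l\le|\tau|\,\epsilon_{m_0+1}^2<1\,.
\end{equation}
Let $\mathscr L$ be the set of integers $l$ with $m_0\le l<m$ and $h_l\le X^\eta$. We may write
$$
\wt\rho(\xi)=g(\xi)+\epsilon_{m_0}\,v_{m_0}\cdot\xi+\sum_{l\in\mathscr L}b_l(\xi)\,,
$$
where $g$ depends only on the vectors $v_l$ with $l\ne m_0$. We want to average over $v_{m_0}$, and for this we have to remove the dependence of the last sum on $v_{m_0}$.

The bumps of a given stage have disjoint supports, so that
$$
\ee(\tau b_l)=1+\sum_{H(q)\le h_l}\int_0^{a_{l,q}}2\pi i\tau\,\phi_{l,q}\;\ee(\tau a\,\phi_{l,q})\,da\,.
$$
Let $\Omega_l$ be the disjoint union of a point $*$ and of the intervals $\{q\}\times[-A'\epsilon_l,A'\epsilon_l]$ for $H(q)\le h_l$. Let $\sigma_l$ be the measure on $\Omega_l$ with unit mass at $*$ and equal to $4\pi|\tau|\,da$ on each interval. Let $\Psi_{l,*}=1$ and $\Psi_{l,(q,a)}=\frac12\,\phi_{l,q}\,\ee(\tau a\,\phi_{l,q})$. The previous identity then reads
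$$
\ee(\tau b_l)=\int_{\Omega_l}\gamma_l(\omega)\,\Psi_{l,\omega}\,d\sigma_l(\omega)\,,\quad\text{with }|\gamma_l(\omega)|\le1\text{ and }\|\Psi_{l,\omega}\|_\infty\le1\,.
$$
Here only the scalar $\gamma_l(\omega)$ is random: the space $\Omega_l$, the measure $\sigma_l$ and the functions $\Psi_{l,\omega}$ are not. With $\sigma=\bigotimes_{l\in\mathscr L}\sigma_l$, we hence have
\begin{equation}\label{eq:major}
|\wh\mu(\tau)|\le X^{-d}\int\Big|\sum_{p\in\PP}z_p(\omega)\,\ee(\tau\epsilon_{m_0}v_{m_0}\cdot p)\Big|\,d\sigma(\omega)\,,
\end{equation}
where
$$
z_p(\omega)=\chi(y_p)\,\ee\big(\tau(g(p)-y_p)\big)\prod_{l\in\mathscr L}\Psi_{l,\omega_l}(p)\,.
$$
These coefficients have modulus at most $1$, vanish if $H(p)>(2B)^{1/d}X$, and do not depend on $v_{m_0}$.

The total mass of $\sigma_l$ is $1+\bigO(h_l^d\,|\tau|\,\epsilon_l)$, which is at most $h_l^{3d/2}\max\{1,|\tau|\epsilon_l\}$ for $h$ large. Since $h_{l+1}=h_l^2$, we have $\prod_{l\in\mathscr L}h_l\le X^{2\eta}$. By Equation \eqref{eq:late}, at most two of the factors $\max\{1,|\tau|\epsilon_l\}$ differ from $1$, and they are at most $|\tau|$. The total mass of $\sigma$ is thus at most $|\tau|^2X^{3\eta d}$.

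We take the expectation of Equation \eqref{eq:major}, integrating first with respect to $v_{m_0}$. Since $|\tau|\epsilon_{m_0}\ge|\tau|^{1/2}\ge X^{\beta/2}$, Lemma \ref{lem:random} applies with $\Lambda_0=X^{\beta/2}$. As $\beta/4-3\eta=26/4000$, we obtain
$$
\EE\,|\wh\mu(\tau)|\ll|\tau|^2\,X^{3\eta d-\beta d/4}\le|\tau|^2\,X^{-26K}\,.
$$
Therefore $\EE\,Z(m,X)\ll X^{-17K}$, and the probability that $Z(m,X)>X^{-3K}$ is $\bigO(X^{-14K})$.

Now consider all the pairs $(m,X)$ such that $X\ge h_m^{3/4}$ and $X^{3K}$ is an integer $J$. Each $J$ occurs for at most $J$ values of $m$, and $J\ge h$. The sum of the above probabilities is hence $\bigO(\sum_{J\ge h}J^{-11/3})$, which is less than $1$ for $h$ large. From now on, we fix an outcome such that $Z(m,X)\le X^{-3K}$ for all these pairs. Consecutive values of $X$ have ratio $1+\bigO(X^{-3K})$, and counting functions are nondecreasing. By Equation \eqref{eq:reduc}, we conclude that
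\begin{equation}\label{eq:unif}
\N_{\rho'_m}(T)=c\,T+\bigO(T^{1-3K/d})\quad\text{for all }m\ge1\text{ and }T\ge(2\,h_m^{3/4})^d\,.
\end{equation}

\step{Step 4: Conclusion.}
We show by induction on $m\ge1$ that $\Err(\rho_m)\le\epsilon_{m+1}$.

First, no correction is cancelled at stage $m$. We have seen this for $m=1$. If $m\ge2$, then the inductive hypothesis and Equation \eqref{eq:lip} give $\Err(\rho'_m)\le\epsilon_m+B\epsilon_m\le2B\epsilon_m$. For $h$ large, the number in Equation \eqref{eq:amp} then has absolute value at most $B(e^{2B\epsilon_m}-1)\le4B^2\epsilon_m\le A'\epsilon_m$.

Let $x(p)=x_{j_m(p)}$, so that $(x(p))_{p\in\PP}$ is a rearrangement of $(x_j)_{j\ge1}$. If $H(p)\le h_m$, then $\theta_{\rho_m}(p)=x(p)$ by construction. If $H(p)>h_m$, then $T=\theta_{\rho'_m}(p)$ is at least $h_m^d/B$, and $\N_{\rho'_m}(T-1)<j_m(p)\le\N_{\rho'_m}(T)$. Equations \eqref{eq:unif} and \eqref{eq:target} then give
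$$
\theta_{\rho'_m}(p)=x(p)\big(1+\bigO(h_m^{-3K})\big)\,.
$$
Call $p$ {\it exceptional} if $H(p)>h_m$ and $b_m(p)\ne0$. For every nonexceptional $p$, we have just proved that $\theta_{\rho_m}(p)=x(p)(1+\bigO(h_m^{-3K}))$. An exceptional $p$ is within $h_m^{-3}$ of another rational point of height at most $h_m$. By Equation \eqref{eq:sep}, its height is at least $h_m^5$, so that $\theta_{\rho_m}(p)$ and $x(p)$ are both at least $h_m^{5d}/(2B)$. Sorting the two families, we obtain
\begin{equation}\label{eq:sorted}
\lambda_j(\rho_m)=x_j\big(1+\bigO(h_m^{-3K})\big)
\end{equation}
for every $j$ such that $x_j\le h_m^{4d}$.

If $T\ge h_m^{3d}$, then Equation \eqref{eq:pack} gives
$$
|\N_{\rho_m}(T)-\N_{\rho'_m}(T)|\ll h_m^d\,(1+T^{1/d}h_m^{-3})^d\ll T\,h_m^{-2d}\,.
$$
By Equation \eqref{eq:unif}, we hence have $\N_{\rho_m}(T)=c\,T(1+\bigO(h_m^{-3K}))$ in this range. With Equation \eqref{eq:target}, this proves Equation \eqref{eq:sorted} when $x_j>h_m^{4d}$ as well. Thus $\Err(\rho_m)\ll h_m^{-3K}$, and for $h$ large, $\Err(\rho_m)\le h_m^{-2K}=\epsilon_{m+1}$.

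The induction is complete. Letting $m\to+\infty$ and using Equation \eqref{eq:lip}, we get $\Err(\rho)=0$, which proves Theorem \ref{theo:heights}. \cqfd

\section{Prescribing arcs in finite volume hyperbolic manifolds}\label{sec:perp}

In this section, we prove the two implications of Theorem \ref{theo:main}.

\subsection{Construction of the cusped triple}

Let $(\ell_j)_{j\ge1}$ satisfy Equation \eqref{eq:law}, let $k$ and $n$ be as in Theorem \ref{theo:main}, and let $d=n-1$. Then $d\ge16000(k+1)$ and $12(k+1)/d\le\kappa/\delta$. The numbers $x_j=e^{\delta\ell_j}$ satisfy
$$
\card\{j:x_j\le T\}=c\,T+\bigO(T^{1-\kappa/\delta})\,.
$$
We apply Theorem \ref{theo:heights}, with $k+1$ instead of $k$, to the constant function $\rho_0=c/c_d$. The function $u=-\frac1d\log\rho$ is $C^{k+1}$, and
$$
\log H(p_j)+u(p_j)=\frac\delta d\,\ell_j\,.
$$
Let $L$ be large, with $e^{2L}>2$, and let $D$ be given by Lemma \ref{lem:body}. By Equation \eqref{eq:sep}, the horoballs $\HB(e^L\,\wh p)$ for $p\in\PP$ are pairwise disjoint. By Equation \eqref{eq:length}, they are disjoint from $D$, and the common perpendicular from $D$ to $\HB(e^L\,\wh{p_j})$ has length $\frac\delta d\,\ell_j$.

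The group $\Ga_0$ of integral matrices preserving $\langle\cdot,\cdot\rangle$ and $\hnr$ is a nonuniform lattice, whose parabolic fixed points are the elements of $\PP$ (see \cite{Bor}). It permutes the above horoballs. Only finitely many $\gamma\in\Ga_0$ satisfy $\gamma D\cap D\ne\emptyset$. A principal congruence subgroup $\Ga$ of large enough level is torsion free, and contains none of these elements except the identity.

Let $M=\Ga\backslash\hnr$, let $D^-$ be the image of $D$, and let $D^+$ be the image of the union of the horoballs. Then $(M,D^-,D^+)$ is a cusped triple. Every common perpendicular from $D^-$ to $D^+$ has exactly one lift starting from $D$, and these lifts are in bijection with $\PP$. The ortholength spectrum is therefore $(\frac\delta d\,\ell_j)_{j\ge1}$. After multiplying all distances by $d/\delta$, it becomes $(\ell_j)_{j\ge1}$. \cqfd

\subsection{Necessity of the counting law}

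Let $(M,D^-,D^+)$ be a cusped triple, with no regularity assumption on $\partial D^-$. After rescaling, we may assume that $M=\Ga\backslash\hnr$ and that $o$ is an interior point of a lift $D$ of $D^-$. Write the horoballs lifting $D^+$ as $\HB(e^{s_i}(1,\xi_i))$. With $u=u_D$, the ortholength spectrum consists of the numbers $s_i+u(\xi_i)$.

The geodesic flow of a finite volume hyperbolic manifold is exponentially mixing for the Sobolev regularity \cite{Moo,KleM}. We apply \cite[Theo.~15 (2)]{PP1} to a small ball centred at the image of $o$ and to $D^+$, the second test function being equal to $1$ on the compact inner normal bundle of $D^+$. This gives $c_1,\kappa_1>0$ and $l\in\NN$ such that, for every smooth nonnegative function $\psi$ on $\SSS^d$,
$$
\sum_{i\,:\,s_i\le t}\psi(\xi_i)=c_1\,e^{dt}\int\psi\,d\xi+\bigO\big(e^{(d-\kappa_1)t}\|\psi\|_{C^l}\big)\,.
$$
For $r>0$ small, take a smooth partition of unity of $\SSS^d$ with $\bigO(r^{-d})$ elements, whose supports have diameter at most $r$ and whose $C^l$ norms are $\bigO(r^{-l})$. The Lipschitz function $u$ varies by $\bigO(r)$ on each support. Replacing it there by its minimum and by its maximum, and summing, we obtain
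$$
\N_{D^-,\,D^+}(t)=c_1\,e^{dt}\Big(\int e^{-d\,u(\xi)}\,d\xi+\bigO\big(r+r^{-d-l}e^{-\kappa_1t}\big)\Big)\,.
$$
The choice $r=e^{-\kappa_1t/(d+l+1)}$ gives Equation \eqref{eq:law} with $\delta=d$. This ends the proof of Theorem \ref{theo:main}. \cqfd

\section{Error terms, Poincar\'e series and regularity}

\noindent{\bf Proof of Corollary \ref{coro:intro}. }
For (1), let $\ell_j=\min\{t\ge0:F(t)\ge j\}$. Then $\ell_j>0$, and $\ell_j\le t$ if and only if $F(t)\ge j$, so that Theorem \ref{theo:main} applies. Assertion (2) is the case $F(t)=e^t-1$, where $\ell_j=\log(j+1)$.

For (3), we insert in the sequence $(\log(j+1))_{j\ge1}$ each number $m!$ with $m\ge1$, repeated $\lfloor e^{\sigma m!}\rfloor$ times. The counting function becomes $e^t+\bigO(e^{\sigma t})$, and Theorem \ref{theo:main} gives a cusped triple with
$$
P_{D^-,\,D^+}(s)=\zeta(s)-1+\sum_{m\ge1}\lfloor e^{\sigma m!}\rfloor\,(e^{-s})^{m!}\,.
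$$
The last sum is a power series in $e^{-s}$ with radius of convergence $e^{-\sigma}$. By Hadamard's gap theorem, its circle of convergence is a natural boundary. \cqfd

\noindent{\bf Proof of Theorem \ref{theo:sharp}. }
Let $(\omega_j)_{j\ge1}$ be independent and uniformly distributed in $\{0,\frac12\}$, let $x_j=j+1+\omega_j$, and let $\ell_j=\log x_j$. We show that almost every such sequence has the required property.

Assume that $(\ell_j)$ is the spectrum of a cusped triple of dimension $n\ge3$, and rescale the metric to curvature $-1$. The counting function now grows like $e^{dt}$, so that the lengths have become $\ell_j/d$. By Mostow-Prasad rigidity \cite{Pra}, there are only countably many possibilities for $M$, and we may fix $M=\Ga\backslash\hnr$. We also fix a reference neighbourhood of its cusps, with lifts $\HB(e^{s_i}(1,\xi_i))$, and we denote by $a(i)$ the cusp corresponding to $i$. The set $D^+$ is obtained by shifting the neighbourhood of each of the finitely many cusps $a$ by some $t_a\in\RR$. With $D$ a lift of $D^-$, the sequence $(x_j)$ is hence the nondecreasing rearrangement of the numbers
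\begin{equation}\label{eq:values}
e^{d\,s_i}F_{a(i)}(\xi_i)\,,\quad\text{where }F_a=e^{d\,(t_a+u_D)}\,.
\end{equation}

Assume that $\partial D$ is $C^{n+1}$. The map sending a point of $\partial D$ to the endpoint in $\SSS^d$ of its outer normal ray is a $C^n$ bijection. Its differential is invertible, since no principal curvature is equal to $-1$. If $y$ is its inverse, then $u_D(\xi)=\log\langle y(\xi),(1,\xi)\rangle$, so that the functions $F_a$ are $C^n$. Taking one more countable union, we may fix an integer $A$ and assume that $\|F_a\|_{C^n}\le A$ and $F_a\ge1/A$ for every $a$.

Let $J\ge1$ and $r=\frac1{4A(J+2)}$. The indices $i$ with $e^{d\,s_i}>A(J+2)$ give values larger than $J+2$ in Equation \eqref{eq:values}. For the other indices, a uniform change of $(F_a)$ by at most $r$ changes the value by at most $\frac14$. Two families $(F_a)$ as above at uniform distance at most $r$ therefore give the same word $(\omega_1,\dots,\omega_J)$.

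By the Kolmogorov-Tikhomirov estimate \cite{KolT}, a bounded subset of $C^n(\SSS^d)$ is covered by $\exp(\bigO(r^{-d/n}))$ sets of uniform diameter at most $r$. Hence at most $\exp(\bigO(J^{d/n}))$ of the $2^J$ equally likely words occur. Since $d<n$, letting $J\to+\infty$ shows that the sequences obtained with these $M$ and $A$ form a null set. \cqfd

\end{document}
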